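\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\from}{\colon}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\restrict}{\restriction}
\newcommand{\cantor}{2^\omega}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\Free}{Free}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Homomorphisms of Forests, Four-Cycles, and Lattice-Valued Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Weilacher has asked whether some finite graph of girth at least five admits
a Borel homomorphism from every $3$-regular Borel forest. We give a negative
answer to the continuous form of this question: the $3$-regular shift graph
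has no continuous homomorphism to any graph without $4$-cycles. We also show
that finding a homomorphism from $n$-vertex trees of maximum degree three to
any fixed such graph takes $\Omega(\log n)$ rounds in the deterministic
LOCAL model. The question for arbitrary Borel homomorphisms remains open.

The proof uses a version of Marks's games whose payoffs lie in a lattice,
in our case the lattice of flats of a projective plane. The same games show
that the $d$-regular shift graph has no continuous homomorphism to a finite
graph with an orthogonal representation in $\R^d$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction}

This paper concerns the problem of determining the finite graphs to which a
regular forest can be mapped by a definable or local rule.

Let $\Gamma_d = \langle a_1, \ldots, a_d \mid a_1^2 = \cdots = a_d^2 = 1
\rangle$, whose Cayley graph is the $d$-regular tree. The \define{shift
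graph} $\mathcal{S}_d$ has as its vertices the points of
$(\cantor)^{\Gamma_d}$ with trivial stabilizer under the shift action, and
joins each $x$ to $a_1 \cdot x, \ldots, a_d \cdot x$. It is a $d$-regular
Borel forest. It has a Borel, and even a continuous, $(d+1)$-coloring (see
\cite{KST,Ber}), while Marks \cite{M16} proved from Borel determinacy that
it has no Borel $d$-coloring.

Much less is known when complete graphs are replaced by other targets.
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n}, and Vidny\'anszky \cite{BCG}
extended Marks's theorem to certain graphs of chromatic number $2d-2$.
Cs\'oka and Vidny\'anszky \cite{CV} showed that the $3$-regular tree has no
factor of i.i.d.\ homomorphism to a finite $r$-regular graph whose girth is
large enough in terms of $r$, and they asked whether any triangle-free target
is possible. Weilacher \cite[Theorem 1.4]{W} then found finite graphs of
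arbitrarily large odd girth which admit Borel homomorphisms from all
$d$-regular Borel forests. On $\mathcal{S}_d$ his homomorphisms can be taken
to be continuous. His targets contain many $4$-cycles, and he asked whether
these can be avoided.

\begin{question}[{Weilacher \cite[Question 5]{W}}]\label{q:main}
  Does some finite graph of girth at least $5$ admit a Borel homomorphism
  from every $3$-regular Borel forest?
\end{question}

Our main result is that no continuous construction can avoid them. Call a
graph \define{$C_4$-free} if it has no $4$-cycle as a subgraph, induced or
not. Target graphs always carry the discrete topology.

\begin{thm}\label{thm:c4}
  If $d \geq 3$ and $H$ is a $C_4$-free graph, then there is no continuous
  homomorphism from $\mathcal{S}_d$ to $H$.
\end{thm}

Together with Weilacher's theorem, this shows that for every $d \geq 3$ the
largest girth of a continuous target of $\mathcal{S}_d$ is exactly $4$. There
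is no restriction on the degrees of $H$ or on its chromatic number, which can
be arbitrarily large by \cite{Er}. The hypothesis $d \geq 3$ is needed, since
$\mathcal{S}_2$ has a continuous homomorphism to the triangle.

Theorem~\ref{thm:c4} falls short of answering Question~\ref{q:main} as it was
posed. Our argument uses continuity in an essential way, and we do not know
how to treat arbitrary Borel maps. We return to this in
Section~\ref{subsec:borel}.

The same method applies to a second class of targets. An \define{orthogonal
representation} of a graph in $\R^d$ assigns a nonzero vector to each vertex
so that adjacent vertices receive orthogonal vectors.

\begin{thm}\label{thm:orth}
  If $d \geq 2$ and $H$ is a finite graph with an orthogonal representation
  in $\R^d$, then there is no continuous homomorphism from $\mathcal{S}_d$
  to $H$.
\end{thm}

The dimension here is optimal, as $K_{d+1}$ shows. Every $d$-colorable graph
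has such a representation, but so do graphs whose chromatic number is
exponential in $d$ \cite{FR}.

Continuous combinatorics is closely tied to the LOCAL model of distributed
computing \cite{Ber}, and both theorems have quantitative versions in that
model.

\begin{thm}\label{thm:local}
  Let $d \geq 3$, and let $H$ be a finite graph which is $C_4$-free or has an
  orthogonal representation in $\R^d$. On $n$-vertex trees of maximum degree
  at most $d$, finding a homomorphism to $H$ takes
  \begin{enumerate}
    \item $\Omega(\log n)$ rounds for deterministic LOCAL algorithms, and
    \item $\Omega(\log \log n)$ rounds for randomized LOCAL algorithms.
  \end{enumerate}
  This holds even if a proper $d$-edge-coloring is given as input.
\end{thm}

The first bound cannot be improved in general, since trees can be
$3$-colored in $O(\log n)$ rounds \cite{BE}.

We now describe the proof and its antecedents. In Marks's games
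\cite{M16,M17}, two players label the two sides of an edge of a tree, one
level at a time. A contradiction comes from combining strategies in two ways:
around a vertex, and across an edge. We use games of this shape, but with
payoffs in a lattice, so that one player takes joins and the other takes
meets. Evaluating such a game by backward induction is a form of round
elimination \cite{BFH}. We find a Hall-type condition on the values of the $d$
games at a vertex that survives this induction whenever the lattice has a
supermodular rank function. For the lattice of subsets of $\{1, \ldots, d\}$
it is essentially the vertex constraint in the relaxation of $d$-coloring due
to Balliu, Brandt, Kuhn, and Olivetti \cite{BBKO}. To obtain a suitable
lattice from a $C_4$-free graph, we complete the graph freely to a friendship
graph, a classical construction \cite{Hall,CKRD}. This yields a lattice of
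rank $3$, which is what lets us reach degree $3$. The lattice is usually
infinite, but the completion keeps the chromatic number finite, and this is
enough for the final contradiction. The players take their labels from an ID
graph in the sense of \cite{BCG}.

Section~\ref{sec:games} develops the games. In Section~\ref{sec:lattices} we
construct the lattices, and in Section~\ref{sec:applications} we prove the
three theorems.

\subsection{Notation and conventions}

Graphs are undirected and have no loops. A \define{homomorphism} is a map on
vertices sending edges to edges. We write $\chi(G)$ for the chromatic number
of $G$, and $[n]$ for $\{1, \ldots, n\}$. Logarithms are natural.

From now on we fix $d \geq 2$ and write $\Gamma = \Gamma_d$. Elements of
$\Gamma$ are identified with reduced words, that is, words in $a_1, \ldots,
a_d$ in which consecutive letters differ. We write $|\gamma|$ for the length
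of $\gamma$, and $B_n = \{\gamma : |\gamma| \leq n\}$. In the Cayley tree,
$\gamma$ is joined to $\gamma a_i$ by an edge of color $i$. The
\define{parent} of a nonempty word is obtained by deleting its last letter.
For any set $V$, the shift action on $V^\Gamma$ is given by $(\gamma \cdot
x)(\delta) = x(\gamma^{-1}\delta)$.

If $\Gamma$ acts on $X$ and $H$ is a graph, then a \define{homomorphism from
$X$ to $H$} is a map $c$ from $X$ to the vertices of $H$ such that $c(x)$ is
adjacent to $c(a_i \cdot x)$ for all $x \in X$ and $i \in [d]$. We use this
term whether or not the action is free.

\section{Games with values in a lattice}\label{sec:games}

\subsection{Polar lattices}

We begin with the structures in which our payoffs lie.

\begin{defn}\label{defn:polar}
  A \define{$d$-polar lattice} is a lattice $L$ with a least element $0$,
  together with maps $\rho \from L \to \{0, \ldots, d\}$ and $S \mapsto
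  S^\perp$ from $L$ to $L$, such that for all $S, T \in L$:
  \begin{enumerate}
    \item $\rho(S) = 0$ if and only if $S = 0$.
    \item $\rho(S \vee T) + \rho(S \wedge T) \geq \rho(S) + \rho(T)$.
    \item $S^{\perp\perp} = S$, and $S \leq T$ implies $T^\perp \leq
    S^\perp$.
    \item $S \leq S^\perp$ implies $S = 0$.
  \end{enumerate}
  We write $S \perp T$ if $S \leq T^\perp$. The \define{graph of $L$},
  denoted $G(L)$, has vertex set $L \setminus \{0\}$, with $S$ adjacent to
  $T$ when $S \perp T$.
\end{defn}

By (3) the relation $\perp$ is symmetric, and by (4) the graph $G(L)$ has no
loops. The relation $S \perp T$ is preserved when $S$ or $T$ is decreased.
Moreover, if $\mathcal{A}, \mathcal{B} \subset L$ are finite and nonempty,
then
\begin{equation}\label{eq:join}
  S \perp T \text{ for all } S \in \mathcal{A},\ T \in \mathcal{B}
  \quad \text{implies} \quad
  \bigvee \mathcal{A} \perp \bigvee \mathcal{B}.
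\end{equation}
Indeed, $\bigvee \mathcal{A} \leq T^\perp$ for each $T \in \mathcal{B}$. So
each such $T$ lies below $(\bigvee \mathcal{A})^\perp$, and hence so does
their join.

The next definition gives the condition that the values of our games will
satisfy around a vertex.

\begin{defn}
  Let $L$ be a $d$-polar lattice. For $\vec{S} = (S_1, \ldots, S_d) \in L^d$
  and $C \in L$, put
  \[ M(\vec{S}, C) = \{i \in [d] : C \not\leq S_i\}. \]
  Say that $\vec{S}$ is \define{good} if $|M(\vec{S},C)| < \rho(C)$ for some
  $C \in L$. Such a $C$ is a \define{witness} for $\vec{S}$.
\end{defn}

\begin{lemma}\label{lem:good}
  Let $L$ be a $d$-polar lattice.
  \begin{enumerate}
    \item If $C \neq 0$, then $(C, \ldots, C)$ is good.
    \item Increasing the entries of a good tuple leaves it good.
    \item Every good tuple has a nonzero entry.
    \item Suppose $\mathcal{A}_1, \ldots, \mathcal{A}_d \subset L$ are finite
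    and nonempty, and every element of $\mathcal{A}_1 \times \cdots \times
    \mathcal{A}_d$ is good. Then $(\bigwedge \mathcal{A}_1, \ldots, \bigwedge
    \mathcal{A}_d)$ is good.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts (1) and (2) are immediate. If $C$ is a witness for $\vec{S}$, then $0
  \leq |M(\vec{S},C)| < \rho(C) \leq d$. So $C \neq 0$, and $C \leq S_i$ for
  some $i$. This proves (3).

  For (4), we first show that if $\vec{S}$ and $\vec{S}'$ are good and agree
  outside a single coordinate $j$, then their coordinatewise meet $\vec{T}$ is
  good. Let $C$ and $C'$ be witnesses for $\vec{S}$ and $\vec{S}'$, and put $M
  = M(\vec{S},C)$ and $M' = M(\vec{S}',C')$. If $j \in M$, then $M(\vec{T},C)
  = M$, so $C$ is a witness for $\vec{T}$. The case $j \in M'$ is symmetric.
  So assume that $C \leq S_j$ and $C' \leq S'_j$. Then $C \wedge C' \leq
  T_j$. Since $T_i = S_i = S'_i$ for $i \neq j$, we obtain
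  \[ M(\vec{T}, C \wedge C') \subset M \cap M'
     \quad \text{and} \quad
     M(\vec{T}, C \vee C') \subset M \cup M' \cup \{j\}. \]
  Therefore
  \begin{align*}
    |M(\vec{T}, C \wedge C')| + |M(\vec{T}, C \vee C')|
    &\leq |M| + |M'| + 1 \\
    &\leq \rho(C) + \rho(C') - 1 \\
    &< \rho(C \wedge C') + \rho(C \vee C').
  \end{align*}
  Hence one of $C \wedge C'$ and $C \vee C'$ is a witness for $\vec{T}$.

  Applying this repeatedly with $j = 1$ shows that the hypothesis of (4) still
  holds when $\mathcal{A}_1$ is replaced by $\{\bigwedge \mathcal{A}_1\}$. We
  then do the same for $j = 2, \ldots, d$.
\end{proof}

\subsection{The games and their values}

An \define{ID graph} is a tuple $I = (V, E_1, \ldots, E_d)$, where $V$ is a
finite nonempty set and each $(V,E_i)$ is a graph with no isolated vertices.
To $I$ we associate the compact shift-invariant set
\[ X_I = \{x \in V^\Gamma : \{x(\gamma), x(\gamma a_i)\} \in E_i \text{ for
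all } \gamma \in \Gamma \text{ and } i \in [d]\}. \]
Call a labeling of a subtree of the Cayley tree \define{legal} if it satisfies
these constraints on the edges of that subtree. As there are no isolated
vertices, every legal labeling extends to an element of $X_I$.

Let $P_n$ be the set of legal labelings of $B_n$. Let $W_{n,i}$ be the set of
words of length $n+1$ that begin with $a_i$. Given $p \in P_n$, let $Z_i(p)$
be the set of maps $z \from W_{n,i} \to V$ for which $p \cup z$ is legal. This
set is finite and nonempty. The only neighbor in $B_{n+1}$ of a word of length
$n+1$ is its parent. Thus the extensions of $p$ to an element of $P_{n+1}$ are
exactly the maps
\[ p \cup z_1 \cup \cdots \cup z_d, \qquad (z_1, \ldots, z_d) \in Z_1(p)
\times \cdots \times Z_d(p). \]
We write $Z_{-i}(p)$ for the set of unions $\bigcup_{j \neq i} z_j$ with $z_j
\in Z_j(p)$.

For the rest of this section, fix a $d$-polar lattice $L$, an ID graph $I$,
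and a continuous homomorphism $c$ from $X_I$ to $G(L)$. By compactness there
is an $r$ such that $c(x)$ depends only on $x \restrict B_r$. So we may regard
$c$ as a function on $P_r$.

There is one game for each $i \in [d]$. From a position $p \in P_n$ with $n <
r$, the outer player chooses $z \in Z_i(p)$, the inner player answers with $w
\in Z_{-i}(p)$, and play continues from $p \cup z \cup w$. A final position $p
\in P_r$ has payoff $c(p)$. All that we need from these games is their values.

\begin{defn}\label{defn:value}
  For $i \in [d]$, $n \leq r$, and $p \in P_n$, define the \define{value}
  $U_i(p) \in L$ by downward recursion on $n$. If $n = r$, let $U_i(p) =
  c(p)$. If $n < r$, let
  \[ J_i(p,z) = \bigvee_{w \in Z_{-i}(p)} U_i(p \cup z \cup w)
     \quad \text{for } z \in Z_i(p), \qquad
     U_i(p) = \bigwedge_{z \in Z_i(p)} J_i(p,z). \]
\end{defn}

\begin{remark}\label{rem:boolean}
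  If $L$ is the lattice of subsets of $[d]$, then $k \in U_i(p)$ exactly when
  the inner player has a strategy from $p$ ensuring that the payoff contains
  $k$. In this case the value records the winners of $d$ ordinary games of the
  kind used by Marks.
\end{remark}

Our first lemma compares the $d$ games at a single vertex.

\begin{lemma}\label{lem:vertex}
  For all $n \leq r$ and $p \in P_n$, the tuple $(U_1(p), \ldots, U_d(p))$ is
  good.
\end{lemma}
\begin{proof}
  We use downward induction on $n$. The case $n = r$ is
  Lemma~\ref{lem:good}(1). Let $n < r$, choose any $z_i \in Z_i(p)$ for each
  $i \in [d]$, and put $q = p \cup z_1 \cup \cdots \cup z_d \in P_{n+1}$. Then
  $U_i(q)$ is one of the terms in the join defining $J_i(p,z_i)$. By the
  induction hypothesis and Lemma~\ref{lem:good}(2), the tuple $(J_1(p,z_1),
  \ldots, J_d(p,z_d))$ is good. Since the $z_i$ were chosen independently, we
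  can apply Lemma~\ref{lem:good}(4) to the sets $\mathcal{A}_i = \{J_i(p,z) :
  z \in Z_i(p)\}$.
\end{proof}

The second compares the games at the two ends of an edge.

\begin{lemma}\label{lem:edge}
  For all $n \leq r$, $i \in [d]$, and $x \in X_I$,
  \[ U_i(x \restrict B_n) \perp U_i((a_i \cdot x) \restrict B_n). \]
\end{lemma}
\begin{proof}
  We again use downward induction on $n$. The case $n = r$ holds because $c$
  is a homomorphism. Let $n < r$ and $x' = a_i \cdot x$, and put
  \[ p = x \restrict B_n, \quad z = x \restrict W_{n,i}, \quad
     p' = x' \restrict B_n, \quad z' = x' \restrict W_{n,i}. \]
  We have $U_i(p) \leq J_i(p,z)$ and $U_i(p') \leq J_i(p',z')$. So by
  \eqref{eq:join}, it is enough to prove that
  \begin{equation}\label{eq:goal}
    U_i(p \cup z \cup w) \perp U_i(p' \cup z' \cup w')
  \end{equation}
  for all $w \in Z_{-i}(p)$ and $w' \in Z_{-i}(p')$.

  Let $D = B_n \cup W_{n,i}$. This set is equal to $B_n \cup a_i B_n$, so $a_i
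  D = D$. Let $W = \bigcup_{j \neq i} W_{n,j}$, which is the domain of both
  $w$ and $w'$. The words in $a_i W$ have length $n+2$, so $D$, $W$, and $a_i
  W$ are pairwise disjoint. Define a labeling $y$ of their union by
  \[ y \restrict D = x \restrict D, \qquad y(\delta) = w(\delta)
     \quad \text{and} \quad y(a_i \delta) = w'(\delta)
     \quad \text{for } \delta \in W. \]
  This union is a subtree in which each element of $W \cup a_i W$ is a leaf
  attached to $D$. The constraints on edges into $W$ hold because $w \in
  Z_{-i}(p)$. Those on edges into $a_i W$ hold because $w' \in Z_{-i}(p')$ and
  $p'(\delta) = x(a_i \delta)$ for $\delta \in B_n$. So $y$ is legal, and we
  extend it to an element of $X_I$. Now
  \[ y \restrict B_{n+1} = p \cup z \cup w \quad \text{and} \quad
     (a_i \cdot y) \restrict B_{n+1} = p' \cup z' \cup w', \]
  and \eqref{eq:goal} is the induction hypothesis applied to $y$.
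\end{proof}

At $n = 0$, these two lemmas become a statement about the ID graph alone.

\begin{prop}\label{prop:cover}
  Let $L$ be a $d$-polar lattice with $\chi(G(L)) \leq k$, and let $I = (V,
  E_1, \ldots, E_d)$ be an ID graph. If there is a continuous homomorphism
  from $X_I$ to $G(L)$, then $V$ is a union of $dk$ sets, each of which is
  independent in at least one of the graphs $(V,E_i)$.
\end{prop}
\begin{proof}
  Identify $P_0$ with $V$, and let $\varphi$ be a $k$-coloring of $G(L)$. For
  $i \in [d]$ and $j \in [k]$, let
  \[ A_{i,j} = \{v \in V : U_i(v) \neq 0 \text{ and } \varphi(U_i(v)) = j\}. \]
  These sets cover $V$ by Lemmas~\ref{lem:vertex} and \ref{lem:good}(3).
  Suppose $\{u,v\} \in E_i$. Some $x \in X_I$ has $x(1) = u$ and $x(a_i) = v$,
  so $U_i(u) \perp U_i(v)$ by Lemma~\ref{lem:edge}. If both values are nonzero
  then they are adjacent in $G(L)$ and have different colors. Hence $A_{i,j}$
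  is independent in $(V,E_i)$.
\end{proof}

\section{Lattices from graphs}\label{sec:lattices}

Proposition~\ref{prop:cover} applies to the following class of targets.

\begin{defn}
  A finite graph $H$ is \define{$d$-polar} if it has a homomorphism to $G(L)$
  for some $d$-polar lattice $L$ such that $\chi(G(L))$ is finite.
\end{defn}

We do not require $L$ to be finite. Note that a $d$-polar graph is also
$d'$-polar for every $d' \geq d$.

\subsection{Graphs without four-cycles}

A graph is $C_4$-free exactly when any two distinct vertices have at most one
common neighbor. It is a \define{friendship graph} if any two distinct
vertices have exactly one. The construction in the next lemma is the free
completion of \cite{Hall,CKRD}.

\begin{lemma}\label{lem:friend}
  Every finite $C_4$-free graph $H$ is a subgraph of a countable friendship
  graph $F$ with $\chi(F) \leq \max(\chi(H),3)$.
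\end{lemma}
\begin{proof}
  Let $F_0 = H$. To form $F_{m+1}$ from $F_m$, take each unordered pair of
  distinct vertices with no common neighbor in $F_m$, and add one new vertex
  adjacent to just those two. Suppose $F_m$ is $C_4$-free. A $4$-cycle in
  $F_{m+1}$ would pass through a new vertex, through its two neighbors $u$ and
  $v$, and through a second common neighbor of $u$ and $v$. There is no such
  vertex, old or new. Hence $F = \bigcup_m F_m$ is $C_4$-free, and so it is a
  friendship graph.

  The new vertices of $F_{m+1}$ are pairwise nonadjacent and have degree $2$
  in $F_{m+1}$. So any coloring of $F_m$ from a set of at least three colors
  extends to $F_{m+1}$.
\end{proof}

\begin{prop}\label{prop:c4}
  Every finite $C_4$-free graph is $3$-polar.
\end{prop}
\begin{proof}
  Let $H$ be finite and $C_4$-free. By adding isolated vertices we may assume
  that it has at least two vertices. Let $F$ be given by
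  Lemma~\ref{lem:friend}.

  Let $L$ consist of a least element $0$, a greatest element $1$, and two
  further elements $p_v$ and $\ell_v$ for each vertex $v$ of $F$. We call the
  $p_v$ points and the $\ell_v$ lines. The only strict inequalities among them
  are
  \[ p_u < \ell_v \quad \text{if $u$ and $v$ are adjacent in $F$}. \]
  Put $\rho(0) = 0$, $\rho(p_v) = 1$, $\rho(\ell_v) = 2$, and $\rho(1) = 3$.
  There are three kinds of incomparable pairs in $L$. If $u \neq v$ and $w$ is
  their unique common neighbor, then
  \[ p_u \wedge p_v = 0, \quad p_u \vee p_v = \ell_w, \qquad
     \ell_u \wedge \ell_v = p_w, \quad \ell_u \vee \ell_v = 1. \]
  A point and a line which are incomparable have meet $0$ and join $1$. Thus
  $L$ is a lattice. In all three cases Definition~\ref{defn:polar}(2) holds
  with equality, as it does for comparable pairs.

  Let $\perp$ exchange $0$ with $1$, and $p_v$ with $\ell_v$. This involution
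  reverses the order because adjacency is symmetric. Since $F$ has no loops,
  $p_v \not\leq \ell_v$, and so $S \leq S^\perp$ only for $S = 0$. Hence $L$
  is a $3$-polar lattice. We have $p_u \perp p_v$ if and only if $u$ and $v$
  are adjacent in $F$, so $v \mapsto p_v$ is a homomorphism from $H$ to
  $G(L)$.

  Finally, every vertex of $F$ has a neighbor, so for each nonzero $S \in L$
  we can choose a vertex $f(S)$ with $p_{f(S)} \leq S$. If $S \perp T$ then
  $p_{f(S)} \perp p_{f(T)}$. So $f$ is a homomorphism from $G(L)$ to $F$, and
  $\chi(G(L)) \leq \chi(F)$ is finite.
\end{proof}

\subsection{Orthogonal representations}

\begin{prop}\label{prop:orth}
  Every finite graph with an orthogonal representation in $\R^d$ is $d$-polar.
\end{prop}
\begin{proof}
  Let $L$ be the lattice of linear subspaces of $\R^d$, with $\rho$ the
  dimension and $S^\perp$ the orthogonal complement. This is a $d$-polar
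  lattice. Sending each vertex to the line spanned by its vector gives a
  homomorphism to $G(L)$.

  Partition the unit sphere into finitely many sets of diameter less than
  $\sqrt{2}$. Choose a unit vector in each nonzero subspace, and color the
  subspace by the part containing this vector. Orthogonal unit vectors are at
  distance $\sqrt{2}$, so this is a proper coloring of $G(L)$.
\end{proof}

\section{Continuous homomorphisms and local algorithms}
\label{sec:applications}

\subsection{Sparse ID graphs}

Say that an ID graph $I$ is \define{$g$-separated} if $x(\gamma) \neq
x(\gamma\delta)$ whenever $x \in X_I$, $\gamma \in \Gamma$, and $0 < |\delta|
\leq g$. We need separated ID graphs for which the conclusion of
Proposition~\ref{prop:cover} fails. Graphs of this kind appear in \cite{BCG}.
We give a short construction by the deletion method of Erd\H{o}s \cite{Er}.

\begin{lemma}\label{lem:id}
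  Let $H$ be a $d$-polar graph. There is a $\kappa > 0$ such that for all
  sufficiently large $n$, there is a $(\kappa \log n)$-separated ID graph $I$
  with vertex set contained in $[n]$ for which $X_I$ has no continuous
  homomorphism to $H$.
\end{lemma}
\begin{proof}
  Fix a $d$-polar lattice $L$ and a positive integer $k$ such that $H$ has a
  homomorphism to $G(L)$ and $\chi(G(L)) \leq k$. Put
  \[ \varepsilon = \frac{1}{4dk}, \qquad D = \frac{2}{\varepsilon^2}, \qquad
     \kappa = \frac{1}{2 \log(dD)}. \]
  Let $E_1, \ldots, E_d$ be independent random graphs on $[n]$, in each of
  which the edges appear independently with probability $D/n$.

  Let $m = \lceil \varepsilon n \rceil$. The probability that some $E_i$ has
  an independent set of size $m$ is at most
  \[ d \, 2^n \exp\left(-\frac{D}{n}\binom{m}{2}\right)
     = \exp\bigl((\log 2 - 1)n + O(1)\bigr), \]
  which tends to $0$. Regard the disjoint union of the edge sets $E_i$ as a
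  multigraph on $[n]$, in which two parallel edges count as a cycle of length
  $2$. The expected number of cycles of length $t$ is at most $n^t (dD/n)^t =
  (dD)^t$. So the expected number of cycles of length at most $\kappa \log n$
  is at most $2\sqrt{n}$. For large $n$ we can therefore fix the $E_i$ so that
  there are at most $n/4$ such cycles, and every independent set of every
  $E_i$ has size less than $\varepsilon n$.

  Delete one vertex from each of these cycles. Then, as long as some remaining
  vertex has no remaining $E_i$-neighbor for some $i$, delete it and charge it
  to one such $i$. The vertices charged to $i$ form an independent set in
  $E_i$. So this second step deletes fewer than $d \varepsilon n \leq n/4$
  vertices. What remains is an ID graph $I$ on a set $V$ with $|V| \geq n/2$.

  Suppose $x \in X_I$ and $x(\gamma) = x(\gamma\delta)$, where $\delta \neq
  1$. The path from $\gamma$ to $\gamma\delta$ is mapped by $x$ to a closed
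  walk in the multigraph in which consecutive edges come from different $E_i$.
  A shortest nontrivial closed subwalk of it is a cycle, so $|\delta| > \kappa
  \log n$. Thus $I$ is $(\kappa \log n)$-separated.

  Finally, $dk$ sets of size less than $\varepsilon n$ cover fewer than $n/4$
  vertices. By Proposition~\ref{prop:cover}, $X_I$ has no continuous
  homomorphism to $G(L)$, and hence none to $H$.
\end{proof}

\subsection{The shift graph}

The action of $\Gamma$ on $X_I$ is not free, so a homomorphism on
$\mathcal{S}_d$ cannot simply be restricted to $X_I$. We bridge this gap with
a compactness argument of the type used by Bernshteyn \cite{Ber}.

\begin{lemma}\label{lem:compact}
  Suppose there is a continuous homomorphism from $\mathcal{S}_d$ to a graph
  $H$. Then there are a finite subgraph $H_0$ of $H$ and an integer $g$ such
  that for every $g$-separated ID graph $I$, there is a continuous
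  homomorphism from $X_I$ to $H_0$.
\end{lemma}
\begin{proof}
  For $m \geq 1$, let $N_m = |B_m|$ and
  \[ Y_m = \{y \in [N_m]^\Gamma : y(\gamma) \neq y(\gamma\delta)
     \text{ whenever } \gamma \in \Gamma \text{ and } 0 < |\delta| \leq m\}.
  \]
  This set is compact and invariant, and it is nonempty by greedy coloring.
  The diagonal action on $Y = \prod_m Y_m$ is free, since no $\gamma \neq 1$
  fixes a point of $Y_{|\gamma|}$. By embedding $\prod_m [N_m]$ in $\cantor$,
  we may view $Y$ as a compact invariant set of vertices of $\mathcal{S}_d$.

  On $Y$, the given homomorphism has finite range and depends on only the
  first $g$ factors, for some $g$. Let $H_0$ be the subgraph induced on this
  range. The projection from $Y$ to $Y_1 \times \cdots \times Y_g$ is
  equivariant and onto, so we obtain a continuous homomorphism from $Y_1
  \times \cdots \times Y_g$ to $H_0$.

  Now let $I$ be $g$-separated, with vertices $v_1, \ldots, v_s$. It suffices
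  to find a continuous equivariant map $f_m \from X_I \to Y_m$ for each $m
  \leq g$. Given $x \in X_I$, we define $f_m(x)$ in $s$ stages. At stage $t$,
  each $\gamma$ with $x(\gamma) = v_t$ receives the least element of $[N_m]$
  that was not assigned at an earlier stage to an element of $\gamma B_m
  \setminus \{\gamma\}$. Distinct elements treated at the same stage are at
  distance greater than $m$, so $f_m(x) \in Y_m$. This rule commutes with the
  shift, and $f_m(x)(\gamma)$ depends only on $x \restrict \gamma B_{ms}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:c4} and \ref{thm:orth}]
  Suppose there is a continuous homomorphism from $\mathcal{S}_d$ to $H$, and
  take $H_0$ and $g$ from Lemma~\ref{lem:compact}. The graph $H_0$ is
  $d$-polar, by Proposition~\ref{prop:c4} in the case of Theorem~\ref{thm:c4}
  and by Proposition~\ref{prop:orth} in the case of Theorem~\ref{thm:orth}.
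  Applying Lemma~\ref{lem:id} to $H_0$, with $n$ so large that $\kappa \log n
  \geq g$, gives a contradiction.
\end{proof}

\subsection{Lower bounds in the LOCAL model}

We recall the model. The input is an $n$-vertex tree of maximum degree at most
$d$ with a proper $d$-edge-coloring. Its vertices have distinct identifiers
from $[n]$, and they know $n$. In an $r$-round deterministic algorithm, the
output at a vertex is a function of its ball of radius $r$, including the
identifiers in that ball and the colors of the edges incident to it. In a
randomized algorithm, each vertex also carries an independent random string,
and on every input the output must be correct with probability at least $1 -
1/n$. Allowing a larger set of identifiers can only make the problem harder.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  By Propositions~\ref{prop:c4} and \ref{prop:orth}, $H$ is $d$-polar. Let
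  $\kappa$ be as in Lemma~\ref{lem:id}. Let $n$ be large, and let $I$ be the
  ID graph on $V \subset [n]$ given by that lemma. Suppose that
  \begin{equation}\label{eq:small}
    2r + 3 \leq \kappa \log n.
  \end{equation}
  For $i \in [d]$, the subtree $T_i = B_{r+1} \cup a_i B_{r+1}$ has diameter
  $2r+3$. So every $x \in X_I$ is injective on $T_i$, and in particular $|T_i|
  \leq n$. For any $N \geq n$, we can turn $x \restrict T_i$ into an
  $N$-vertex input: attach a path to a leaf of $T_i$, extend the
  edge-coloring, and give the new vertices the unused identifiers. This does
  not change what the vertices $1$ and $a_i$ see in $r$ rounds. Their views
  are given by $x \restrict B_r$ and $(a_i \cdot x) \restrict B_r$
  respectively.

  For (1), suppose there is an $r$-round deterministic algorithm for
  $n$-vertex trees. Let $c(x)$ be its output on the view $x \restrict B_r$. By
  the previous paragraph with $N = n$, the vertices $c(x)$ and $c(a_i \cdot
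  x)$ are adjacent in $H$ for all $x \in X_I$ and $i \in [d]$. So $c$ is a
  continuous homomorphism from $X_I$ to $H$, which is impossible. Hence
  \eqref{eq:small} fails, and $r = \Omega(\log n)$.

  For (2), we use the derandomization idea of Chang, Kopelowitz, and Pettie
  \cite{CKP}. Suppose there is an $r$-round randomized algorithm for
  $N$-vertex trees, where $N$ is large. Put $n = \lfloor \sqrt{\log N}
  \rfloor$, and assume \eqref{eq:small}. Choose an independent random string
  $\sigma(v)$ for each $v \in V$. Let $c_\sigma(x)$ be the output on the view
  $x \restrict B_r$ when each $\gamma$ carries the string $\sigma(x(\gamma))$.

  Fix $i$ and $x \restrict T_i$. Since $x$ is injective on $T_i$, the strings
  on $T_i$ are independent. So $c_\sigma(x)$ and $c_\sigma(a_i \cdot x)$ fail
  to be adjacent in $H$ with probability at most $1/N$. There are at most $d
  n^n < N$ choices of $i$ and $x \restrict T_i$. Hence some $c_\sigma$ is a
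  continuous homomorphism from $X_I$ to $H$, which is again impossible. So
  \eqref{eq:small} fails, and $r = \Omega(\log \log N)$.
\end{proof}

\subsection{The Borel case}\label{subsec:borel}

Continuity gives the games of Section~\ref{sec:games} a last move, from which
the recursion in Definition~\ref{defn:value} starts. For the lattice of
subsets of $[d]$, Remark~\ref{rem:boolean} describes the value in terms of
winning strategies. That description makes sense for infinite games, where
Borel determinacy is available. The lattices of Section~\ref{sec:lattices} are
in general not distributive, and we know no analogous description of their
values.

\begin{question}
  Can $\mathcal{S}_d$ have a Borel homomorphism to a $d$-polar graph?
\end{question}

By Proposition~\ref{prop:c4}, a negative answer for $d = 3$ would settle
Question~\ref{q:main}.

\begin{thebibliography}{99}

\bibitem{BBKO}
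A.~Balliu, S.~Brandt, F.~Kuhn, and D.~Olivetti,
\emph{Distributed $\Delta$-coloring plays hide-and-seek},
Proceedings of the 54th ACM Symposium on Theory of Computing, 2022.

\bibitem{BE}
L.~Barenboim and M.~Elkin,
\emph{Sublogarithmic distributed MIS algorithm for sparse graphs using
Nash-Williams decomposition},
Distrib. Comput. \textbf{22} (2010).

\bibitem{Ber}
A.~Bernshteyn,
\emph{Probabilistic constructions in continuous combinatorics and a bridge to
distributed algorithms},
Adv. Math. \textbf{415} (2023).

\bibitem{BCG}
S.~Brandt, Y.-J.~Chang, J.~Greb\'ik, C.~Grunau, V.~Rozho\v{n}, and
Z.~Vidny\'anszky,
\emph{Local problems on trees from the perspectives of distributed algorithms,
finitary factors, and descriptive combinatorics},
arXiv:2106.02066.

\bibitem{BFH}
S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki,
J.~Suomela, and J.~Uitto,
\emph{A lower bound for the distributed Lov\'asz local lemma},
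Proceedings of the 48th ACM Symposium on Theory of Computing, 2016.

\bibitem{CKP}
Y.-J.~Chang, T.~Kopelowitz, and S.~Pettie,
\emph{An exponential separation between randomized and deterministic
complexity in the LOCAL model},
SIAM J. Comput. \textbf{48} (2019).

\bibitem{CKRD}
V.~Chv\'atal, A.~Kotzig, I.~G.~Rosenberg, and R.~O.~Davies,
\emph{There are $2^{\aleph_\alpha}$ friendship graphs of cardinal
$\aleph_\alpha$},
Canad. Math. Bull. \textbf{19} (1976).

\bibitem{CV}
E.~Cs\'oka and Z.~Vidny\'anszky,
\emph{FIID homomorphisms and entropy inequalities},
preprint.

\bibitem{Er}
P.~Erd\H{o}s,
\emph{Graph theory and probability},
Canad. J. Math. \textbf{11} (1959).

\bibitem{FR}
P.~Frankl and V.~R\"odl,
\emph{Forbidden intersections},
Trans. Amer. Math. Soc. \textbf{300} (1987).

\bibitem{Hall}
M.~Hall,
\emph{Projective planes},
Trans. Amer. Math. Soc. \textbf{54} (1943).

\bibitem{KST}
A.~S.~Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c,
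\emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999).

\bibitem{M16}
A.~S.~Marks,
\emph{A determinacy approach to Borel combinatorics},
J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem{M17}
A.~S.~Marks,
\emph{Uniformity, universality, and computability theory},
J. Math. Log. \textbf{17} (2017).

\bibitem{W}
F.~Weilacher,
\emph{Borel homomorphisms from forests to Kneser graphs},
arXiv:2601.19045.

\end{thebibliography}

\end{document}
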